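\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eH}{e_{\mathrm{H}}}
\newcommand{\cEH}{\mathcal{E}_{\mathrm{H}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pscal}[1]{\langle #1\rangle}

\title[A short derivation of Hartree's theory]{A short derivation of Hartree's theory for unconfined mean-field Bose systems}
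\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lewin, Nam and Rougerie on the ground states of unconfined Bose systems in the mean-field regime. It covers the energy and all the reduced density matrices, for potentials of any sign whose singularities may be as strong as the kinetic energy. No quantum de Finetti theorem and no localization in Fock space is used. Instead, we test the ground state equation against the closest product state, an idea due to Jeronimo, Wu and Xu. The resulting error does not depend on the one-particle Hamiltonian, so that particles escaping to infinity need no separate treatment.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Hartree's theory describes a large system of bosons by placing all of them in one common state. Lewin, Nam and Rougerie proved in~\cite{LNR} that this picture is correct for ground states in the mean-field regime, whatever the shape of the interaction, and even when nothing keeps the particles in a bounded region. Our purpose is to give an elementary proof of their theorem, in its full generality.

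\subsubsection*{\bf The model}
Let $d\ge1$, $m\ge0$ and $0<s\le1$. On $\gH=L^2(\R^d)$ we set
$$K=(m^2-\Delta)^s-m^{2s},\qquad T=K+V,$$
and on the symmetric tensor product $\gH^N=\bigotimes_s^N\gH$ we study
\begin{equation*}
H_N^V=\sum_{j=1}^NT_j+\frac1{N-1}\sum_{1\le i<j\le N}w_{ij},\qquad w_{ij}=w(x_i-x_j).
\end{equation*}
Lower indices name the particles on which an operator acts. The functions $V$ and $w$ are real and measurable, $w$ is even, and we impose two conditions.

\medskip

\noindent\textbf{Assumption at infinity.} {\it For every $\delta>0$, each of $V$ and $w$ can be written as}
\begin{equation}\label{eq:decay}
f+g\quad\text{with}\quad f\in L^1(\R^d),\quad \norm{g}_{L^\infty}\le\delta .
\end{equation}

\noindent\textbf{Assumption on the singularities.} {\it There are constants $C,\alpha_\pm,\beta_\pm\ge0$ with $\alpha_-+\beta_-<1$ such that, as quadratic forms on $H^s(\R^d)$, the positive and negative parts obey}
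\begin{equation}\label{eq:form}
V_\pm\le\alpha_\pm K+C,\qquad w_\pm\le\beta_\pm K+C .
\end{equation}

These conditions follow from those of~\cite{LNR}.\footnote{In~\cite{LNR} the form bounds are printed with $(-\Delta)^{s/2}$ in place of $K$. Since $(-\Delta)^{s/2}\le1+(-\Delta)^s\le K+C$, they imply~\eqref{eq:form} whether the exponent is read as $s/2$ or as $s$. They also give $V\in L^1_{\rm loc}$. Outside a ball, $V$ is assumed there to be a sum of two functions in spaces $L^p$, $1<p\le\infty$, whose level sets have finite measure. Hence $\{|V|>\delta\}$ has finite measure and $V$ is integrable on it, which gives~\eqref{eq:decay}. The same applies to $w$.}
We write $E^V(N)=\inf\sigma(H_N^V)$. For $\norm u=1$, the energy per particle of $u^{\otimes N}$ is given by the Hartree functional
$$\cEH^V(u)=\pscal{u,Tu}+D(u),\qquad D(u)=\frac12\iint w(x-y)|u(x)|^2|u(y)|^2\,dx\,dy,$$
and we let
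$$\eH^V(\lambda)=\inf\big\{\cEH^V(u)\ :\ u\in H^s(\R^d),\ \norm u^2=\lambda\big\}.$$
The superscript $0$ refers to the case $V\equiv0$. The closed unit ball and the unit sphere of $\gH$ are $B\gH$ and $S\gH$, and $\gS^1$ is the trace class.

\subsubsection*{\bf The result}
We call normalized vectors $\Psi_N\in\gH^N$ \emph{approximate ground states} if $\pscal{\Psi_N,H^V_N\Psi_N}=E^V(N)+o(N)$. Their density matrices are $\gamma_N^{(k)}=\Tr_{k+1\to N}|\Psi_N\rangle\langle\Psi_N|$. The following is~\cite[Theorem~1.1]{LNR}.

\begin{theorem}[\textbf{Validity of Hartree's theory}]\label{thm:main}\mbox{}\\
Let $V$ and $w$ satisfy~\eqref{eq:decay} and~\eqref{eq:form}.

\medskip

\noindent$(i)$ The energy per particle converges:
\begin{equation*}
\boxed{\lim_{N\to\infty}\frac{E^V(N)}N=\eH^V(1).}
\end{equation*}

\noindent$(ii)$ Every sequence of approximate ground states has a subsequence along which
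\begin{equation}\label{eq:states}
\boxed{\gamma^{(k)}_{N_j}\wto_*\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)}
\end{equation}
weakly-$\ast$ in $\gS^1(\gH^k)$ for all $k\ge1$, where $\mu$ is a Borel probability measure on $B\gH$, independent of $k$, with support in
$$\cM^V=\Big\{u\in B\gH\ :\ \cEH^V(u)=\eH^V(\norm u^2)=\eH^V(1)-\eH^0(1-\norm u^2)\Big\}.$$

\noindent$(iii)$ If in addition
\begin{equation}\label{eq:binding}
\eH^V(1)<\eH^V(\lambda)+\eH^0(1-\lambda)\qquad\text{for all }0\le\lambda<1,
\end{equation}
then $\mu$ lives on $S\gH$ and~\eqref{eq:states} holds in trace norm. If moreover $\eH^V(1)$ has only one minimizer $u_{\rm H}$ up to a phase, then $\gamma_N^{(k)}\to|u_{\rm H}^{\otimes k}\rangle\langle u_{\rm H}^{\otimes k}|$ in trace norm for all $k\ge1$.
\end{theorem}

\subsubsection*{\bf Earlier proofs and de Finetti theorems}
Bosonic atoms were treated by Benguria and Lieb~\cite{BenLie}, and boson stars by Lieb and Yau~\cite{LieYau}. For confined systems, the mean-field limit follows from the quantum de Finetti theorem~\cite{Stormer,HudMoo}, as in~\cite{FSV,RagWer}. The proof of Theorem~\ref{thm:main} in~\cite{LNR} starts from that theorem and derives from it a version for weak limits, related to~\cite{AmmNie}. The many-body state is then cut into a near and a far part by localization in Fock space~\cite{Lewin11}, and the number of far particles is expressed through the de Finetti measure. The far part calls for a separate theorem on translation-invariant systems, which has to hold uniformly in the coupling constant.

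The main simplification known to us is Lewin's short proof of $(i)$ in~\cite[Section~3]{Lewin15}. It uses the Hoffmann-Ostenhof inequality and a splitting of the particles into two species. It is written for $\widehat w\in L^1$, other interactions being left to an approximation argument. It replaces the translation-invariant step of~\cite{LNR}, but for $(ii)$ and $(iii)$ the account in~\cite{Lewin15} still rests on the de Finetti theorem and on localization. See also the review~\cite{Rougerie20}.

\subsubsection*{\bf The method}
Our proof has three steps.
\begin{enumerate}
\item When the interaction is an absolutely convergent integral of tensor products, Hartree's energy is exact up to $O(1/N)$, uniformly in the one-particle space and Hamiltonian. This follows from Cauchy's estimate for a polynomial.
\item Replacing $w$ by a smooth function, which is of that form, changes the energy of approximate ground states very little.
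\item The first step allows us to add finite-rank $k$-body terms to the Hamiltonian. By varying them we obtain $\mu$ from the Hahn--Banach theorem.
\end{enumerate}
The many-body state is never cut in space, and the loss of mass at infinity is examined only for the one-body functional $\cEH^V$. We use nothing from~\cite{LNR}, and the only results quoted without proof are textbook theorems of analysis.

The first step is not ours. Testing an eigenvalue equation against the product state of largest overlap is the ``argmax'' method of Jeronimo, Wu and Xu~\cite{JWX}. It was extended to all orders by Gay, Jeronimo, Liu, Leigh, Wu and Xu~\cite{GJLLWX}, who deduced dimension-free bounds for use in complexity theory. Theorem~\ref{thm:finite} is a variant of their bounds, and we prove it in full. The Fourier decomposition of $w$ into tensor products is a common device, see for instance~\cite{Rougerie19}. Perturbing the energy and using convexity to identify limiting density matrices follows Lieb and Seiringer~\cite{LieSei}, and the description of the support of $\mu$ by minimizing sequences appears in~\cite{Lewin15,Rougerie20}. What we add is the observation that a dimension-free bound removes the whole many-body compactness analysis, together with the treatment of critical singularities in Lemmas~\ref{lem:smooth} and~\ref{lem:high}.

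\medskip

\paragraph*{\bf Organization of the paper.}
Section~\ref{sec:finite} contains the finite-dimensional estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:ext} records two by-products.

\section{A dimension-free bound on the ground state energy}\label{sec:finite}

Scalar products are linear in the second argument, and $\pscal{A}_\Psi$ stands for $\pscal{\Psi,A\Psi}$, understood as a quadratic form.

\begin{theorem}[\textbf{Hartree's energy in finite dimension}]\label{thm:finite}\mbox{}\\
Let $T$ be a self-adjoint operator on a finite-dimensional complex Hilbert space $\gK$. Let $W$ be a self-adjoint operator on $\gK^{\otimes k}$ of the form
\begin{equation}\label{eq:product}
W=\int A^1(\xi)\otimes\cdots\otimes A^k(\xi)\,d\nu(\xi),\qquad \norm{A^i(\xi)}\le1,
\end{equation}
where $\nu$ is a complex measure of total variation $\norm\nu<\infty$. For all $N\ge k$ and all normalized $\Psi\in\bigotimes_s^N\gK$,
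\begin{equation}\label{eq:finite}
\boxed{\pscal{T_1+W_{1\dots k}}_\Psi\ge\min_{\norm u=1}\Big(\pscal{u,Tu}+\pscal{u^{\otimes k},Wu^{\otimes k}}\Big)-\frac{C_k\norm\nu}N,}
\end{equation}
where $C_k$ depends only on $k$.
\end{theorem}

\begin{proof}
Let $E$ be the minimum of the left side and let $\Psi$ be a minimizer, so that
\begin{equation}\label{eq:EL}
\pscal{\Psi,(T_1+W_{1\dots k})\Phi}=E\pscal{\Psi,\Phi}\qquad\text{for all symmetric }\Phi.
\end{equation}
Choose a unit vector $u$ which maximizes $|\pscal{\Psi,u^{\otimes N}}|$. The maximum is positive because the vectors $u^{\otimes N}$ span $\bigotimes_s^N\gK$. Multiplying $\Psi$ by a constant, which preserves~\eqref{eq:EL}, we arrange that
$$\pscal{\Psi,u^{\otimes N}}=1\qquad\text{and}\qquad|\pscal{\Psi,f^{\otimes N}}|\le\norm f^N\quad\text{for all }f\in\gK.$$

Let $v_1,\dots,v_j$, with $1\le j\le k$, be orthogonal to $u$ and of norm at most one. The polynomial $F(z)=\pscal{\Psi,(u+z_1v_1+\dots+z_jv_j)^{\otimes N}}$ on $\C^j$ satisfies
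$$|F(z)|\le\big(1+(|z_1|+\dots+|z_j|)^2\big)^{N/2}.$$
Since $\Psi$ is symmetric, the coefficient of $z_1\cdots z_j$ in $F$ is $\frac{N!}{(N-j)!}\,c_j$, where
$$c_j=\pscal{\Psi,v_1\otimes\dots\otimes v_j\otimes u^{\otimes(N-j)}}.$$
For $j=1$ we get $|1+Nc_1z|\le1+O(|z|^2)$ as $z\to0$ in $\C$, which forces $c_1=0$. For $j\ge2$ we apply Cauchy's estimate on the torus $|z_1|=\dots=|z_j|=N^{-1/2}$, where $|F|\le e^{j^2/2}$. As $N!/(N-j)!\ge(N/j)^j$, the outcome is
\begin{equation}\label{eq:cj}
c_1=0,\qquad |c_j|\le j^je^{j^2/2}N^{-j/2}\le \frac{k^ke^{k^2/2}}N\quad\text{for }2\le j\le k.
\end{equation}

Now take $\Phi=u^{\otimes N}$ in~\eqref{eq:EL}. The vector $Tu-\pscal{u,Tu}u$ is orthogonal to $u$, so the first part of~\eqref{eq:cj} gives exactly $\pscal{\Psi,T_1u^{\otimes N}}=\pscal{u,Tu}$. In the same way we write $A^iu=\pscal{u,A^iu}u+v_i$, with $v_i\perp u$ and $\norm{v_i}\le1$, and expand the tensor product into $2^k$ terms. By~\eqref{eq:cj} and the symmetry of $\Psi$,
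$$\Big|\pscal{\Psi,A^1u\otimes\dots\otimes A^ku\otimes u^{\otimes(N-k)}}-\prod_{i=1}^k\pscal{u,A^iu}\Big|\le\frac{C_k}N,\qquad C_k=(2k)^ke^{k^2/2}.$$
After integration against $\nu$, we see that $E$ differs from $\pscal{u,Tu}+\pscal{u^{\otimes k},Wu^{\otimes k}}$ by at most $C_k\norm\nu/N$.
\end{proof}

\section{Hartree's theory for unconfined systems}\label{sec:proof}

\subsection{Preliminaries}
Let $L=1+K$, so that $\pscal{u,Lu}$ is equivalent to $\norm u_{H^s}^2$, and let
$$h=T_1+\tfrac12w_{12}.$$
For $\Psi\in\gH^N$ we have $\pscal{H^V_N}_\Psi=N\pscal h_\Psi$. Because $K$ commutes with translations, \eqref{eq:form} implies $w_\pm(x_1-x_2)\le\beta_\pm K_1+C$. Hence, for some $c>0$,
\begin{equation}\label{eq:coercive}
cL_1-C\le h\le CL_1
\end{equation}
on $H^s(\R^{dN})$, with no symmetry required. In particular the form of $H_N^V$ is closed on $\gH^N\cap H^s(\R^{dN})$, and minimizing sequences for $\eH^V(1)$ are bounded in $H^s$.

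For $0<\eps<1$ we introduce the projections onto low and high momenta,
$$P^\eps=\1(L\le1/\eps),\qquad Q^\eps=1-P^\eps\le\eps L.$$
The first is the convolution with a function in $L^2$, so it is bounded from $L^2$ to $L^\infty$. Below, constants named $C$ never depend on $\eps$ or $N$.

A critical singularity of $w$ cannot be removed at the cost of a small multiple of the kinetic energy. The next lemma shows, however, that one particle feels it only when the \emph{other} one has a high momentum.

\begin{lemma}[\textbf{Smoothing the interaction}]\label{lem:smooth}\mbox{}\\
For every $0<\eps<1$ there is a real even function $w^\eps\in C_c^\infty(\R^d)$ which satisfies~\eqref{eq:form} with the same constants as $w$, and such that
\begin{equation}\label{eq:smooth}
|w-w^\eps|(x_1-x_2)\le\eps+CL_1Q^\eps_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_n\in C_c^\infty$ be a standard mollifier, even and non-negative. For a locally integrable $f$, put $f_n=(f\1_{\{|x|\le n\}})*\varphi_n$. Then $(w_n)_\pm\le w_\pm*\varphi_n\le\beta_\pm K+C$, since $w_\pm*\varphi_n$ is an average of translates of $w_\pm$. In particular $U_n:=|w-w_n|\le CL$, uniformly in $n$. For $\Phi\in H^s(\R^{2d})$, integrating first in $x_1$ gives
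$$\iint U_n(x_1-x_2)|Q_2^\eps\Phi|^2\le C\pscal{L_1Q^\eps_2}_\Phi .$$
Next, write $w=f+g$ as in~\eqref{eq:decay} with $\delta=\eps/8$, so that $U_n\le|f-f_n|+\eps/4$. Integrating first in $x_2$ gives
$$\iint U_n(x_1-x_2)|P_2^\eps\Phi|^2\le\Big(\norm{P^\eps}_{L^2\to L^\infty}^2\norm{f-f_n}_{L^1}+\frac\eps4\Big)\norm\Phi^2\le\frac\eps2\norm\Phi^2$$
once $n$ is large enough. We take $w^\eps=w_n$ for such an $n$, and use $|\Phi|^2\le2|P_2^\eps\Phi|^2+2|Q_2^\eps\Phi|^2$.
\end{proof}

Let $D^\eps$ be defined like $D$, with $w^\eps$ in place of $w$. Testing~\eqref{eq:smooth} on $u\otimes u$ yields
\begin{equation}\label{eq:D}
|D(u)-D^\eps(u)|\le C\eps\pscal{u,Lu}^2 .
\end{equation}
To control the same error in the many-body problem, we use that fixing the state of one particle leaves the others with an energy close to the minimum. The following lemma plays the role of the second moment estimates of~\cite{NRS}, but it needs no eigenvalue equation.

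\begin{lemma}[\textbf{High momenta in approximate ground states}]\label{lem:high}\mbox{}\\
Every sequence of approximate ground states satisfies
$$\limsup_{N\to\infty}\,\pscal{L_1Q_2^\eps}_{\Psi_N}\le C\eps .$$
\end{lemma}

\begin{proof}
Let $a_N=E^V(N)/N$ and $N\ge3$. Freezing $x_N$, we see that the form $h-a_{N-1}$ is non-negative on $\gH^{N-1}\otimes\gH$. This space contains $\gH^N$, so $a_{N-1}\le a_N$. Product states give $a_N\le\eH^V(1)$. Thus $(a_N)$ converges, and $\pscal{h-a_{N-1}}_{\Psi_N}\to0$.

The projections $P_N^\eps$ and $Q_N^\eps$, which act on the last particle, commute with $h$ and preserve $\gH^{N-1}\otimes\gH$. Therefore
\begin{align*}
\pscal{h-a_{N-1}}_{\Psi_N}&=\pscal{h-a_{N-1}}_{P^\eps_N\Psi_N}+\pscal{h-a_{N-1}}_{Q^\eps_N\Psi_N}\\
&\ge\pscal{cL_1-C}_{Q^\eps_N\Psi_N}=c\pscal{L_1Q_2^\eps}_{\Psi_N}-C\pscal{Q_1^\eps}_{\Psi_N},
\end{align*}
by~\eqref{eq:coercive} and the symmetry of $\Psi_N$. Finally $\pscal{Q_1^\eps}_{\Psi_N}\le\eps\pscal{L_1}_{\Psi_N}\le C\eps$, again by~\eqref{eq:coercive}.
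\end{proof}

\subsection{Minimizing sequences in Hartree's theory}
Let $\cM\subset B\gH$ be the set of all weak limits in $\gH$ of minimizing sequences for $\eH^V(1)$. With its weak topology, $B\gH$ is a compact metrizable space. The set $\cM$ is non-empty, and it is closed by a diagonal argument, hence compact. The following one-body fact is of a classical type~\cite{BreLie,Lions}. We give the proof because our potentials may be critical.

\begin{lemma}[\textbf{Weak limits of minimizing sequences}]\label{lem:Hartree}\mbox{}\\
We have $\cM\subset\cM^V$.
\end{lemma}

\begin{proof}
On bounded subsets of $H^s$, each $D^\eps$ is uniformly continuous for the $L^2$ norm, and by~\eqref{eq:D} so is $D$. It follows that, for $(v_n)$ bounded in $H^s$,
\begin{equation}\label{eq:mass}
\norm{v_n}^2\to\lambda\quad\Longrightarrow\quad\liminf_{n\to\infty}\cEH^V(v_n)\ge\eH^V(\lambda),\qquad\text{if $\lambda>0$ or $V\equiv0$.}
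\end{equation}
Indeed, for $\lambda>0$ we multiply $v_n$ by $\sqrt\lambda/\norm{v_n}\to1$, and for $\lambda=0$ we have $\cEH^0(v_n)\ge D(v_n)\to0$.

\subsubsection*{\bf Step 1. Decoupling of a weakly vanishing part.}
If $u\in H^s$ and $r_n\wto0$ in $H^s$, then
\begin{equation}\label{eq:split}
\cEH^V(u+r_n)=\cEH^V(u)+\cEH^V(r_n)+o(1).
\end{equation}
The quadratic term splits because the form of $T$ is bounded on $H^s$. By~\eqref{eq:D} it is enough to split $D^\eps$ for fixed $\eps$. Rellich's theorem gives $r_n\to0$ in $L^2_{\rm loc}$. Hence $|u+r_n|^2-|u|^2-|r_n|^2\to0$ in $L^1$. Also $\int(w^\eps*|u|^2)|r_n|^2\to0$, since $w^\eps*|u|^2$ is bounded and vanishes at infinity. This proves~\eqref{eq:split}.

Take in particular $\norm u^2=\lambda\in[0,1]$ and $r_n=v(\cdot-y_n)$, where $v\in C_c^\infty$, $\norm v^2=1-\lambda$ and $|y_n|\to\infty$. Then $\norm{u+r_n}\to1$, and $\int V|r_n|^2\to0$ by~\eqref{eq:decay}. From~\eqref{eq:mass} and~\eqref{eq:split} we get $\eH^V(1)\le\cEH^V(u)+\cEH^0(v)$. As $C_c^\infty$ is dense in $H^s$,
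\begin{equation}\label{eq:large}
\eH^V(1)\le\eH^V(\lambda)+\eH^0(1-\lambda).
\end{equation}

\subsubsection*{\bf Step 2. Energy of the vanishing part.}
Let $u\in\cM$ and $\lambda=\norm u^2$. Then $u\in H^s$, and there is a minimizing sequence $u+r_n$ with $r_n\wto0$ in $H^s$ and $\norm{r_n}^2\to1-\lambda$. For fixed $\eps$, the functions $P^\eps r_n$ are bounded in $L^2\cap L^\infty$ and tend to zero pointwise. So $\int V_-|P^\eps r_n|^2\to0$, by~\eqref{eq:decay} and dominated convergence. If $\eps_n\to0$ slowly enough, the functions $v_n=P^{\eps_n}r_n$ and $q_n=Q^{\eps_n}r_n$ therefore satisfy
$$\int V_-|v_n|^2\to0,\qquad\norm{q_n}^2\le C\eps_n\to0.$$
Fix $\theta>0$ with $(1+\theta)\alpha_-\le1$. By~\eqref{eq:form},
$$\int V_-|r_n|^2\le(1+\theta)\int V_-|q_n|^2+(1+\theta^{-1})\int V_-|v_n|^2\le\pscal{q_n,Kq_n}+o(1).$$
Moreover $\pscal{r_n,Kr_n}=\pscal{v_n,Kv_n}+\pscal{q_n,Kq_n}$ and $D(r_n)=D(v_n)+o(1)$. Thus $\cEH^V(r_n)\ge\cEH^0(v_n)+o(1)$, and~\eqref{eq:split} and~\eqref{eq:mass} give
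$$\eH^V(1)\ge\cEH^V(u)+\eH^0(1-\lambda)\ge\eH^V(\lambda)+\eH^0(1-\lambda).$$
By~\eqref{eq:large} both inequalities are equalities, that is, $u\in\cM^V$.
\end{proof}

\subsection{The perturbed energy}
By a \emph{test observable} we mean a sequence $X=(X^{(k)})_{k\ge1}$ with finitely many non-zero terms, in which $X^{(k)}$ is self-adjoint on $\gH^{\otimes k}$ and is a finite sum of tensor products of rank-one operators. Test observables form a real vector space. For $N$ large, $\Psi\in\gH^N$ and $u\in B\gH$, we set
$$\pscal X_\Psi=\sum_k\pscal{X^{(k)}_{1\dots k}}_\Psi,\qquad p_X(u)=\sum_k\pscal{u^{\otimes k},X^{(k)}u^{\otimes k}}.$$
The real function $p_X$ is a polynomial in finitely many scalar products $\pscal{f,u}$ and their conjugates. It is therefore bounded and weakly continuous on $B\gH$.

\begin{proposition}[\textbf{Lower bound with a test observable}]\label{prop:lower}\mbox{}\\
For every sequence of approximate ground states of $H_N^V$ and every test observable $X$,
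\begin{equation*}
\liminf_{N\to\infty}\left(\frac{E^V(N)}N+\pscal X_{\Psi_N}\right)\ge I(X):=\inf_{u\in H^s\cap S\gH}\big(\cEH^V(u)+p_X(u)\big).
\end{equation*}
\end{proposition}

\begin{proof}
Define $I^\eps(X)$ like $I(X)$, with $w^\eps$ in place of $w$. The bounds~\eqref{eq:coercive} hold for $w^\eps$ uniformly in $\eps$. The infimum $I^\eps(X)$ may thus be restricted to a bounded subset of $H^s$ independent of $\eps$, and~\eqref{eq:D} gives $I^\eps(X)\ge I(X)-C\eps$.

Since $\widehat{w^\eps}\in L^1$ and
$$w^\eps(x_1-x_2)=(2\pi)^{-d/2}\int e^{i\xi\cdot x_1}e^{-i\xi\cdot x_2}\,\widehat{w^\eps}(\xi)\,d\xi,$$
the operator $W=\frac12w^\eps_{12}+\sum_kX^{(k)}_{1\dots k}$ has the form~\eqref{eq:product} over $\gH$, once the shorter products are completed with identities. Let $\gK\subset H^s(\R^d)$ be a finite-dimensional subspace, with the $L^2$ scalar product. We restrict the form of $T$ to $\gK$ and compress each $A^i(\xi)$ to $\gK$. The compressions are still contractions and $\nu$ is unchanged. Theorem~\ref{thm:finite} then gives, for $N$ large,
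\begin{equation}\label{eq:lower-smooth}
\pscal{T_1+\tfrac12w^\eps_{12}}_\Psi+\pscal X_\Psi\ge I^\eps(X)-\frac{C_{\eps,X}}N
\end{equation}
for all normalized $\Psi\in\bigotimes_s^N\gK$, with a constant \emph{independent of $\gK$}. The union of the spaces $\bigotimes_s^N\gK$ is dense in $\gH^N\cap H^s(\R^{dN})$ for the $H^s$ norm, so~\eqref{eq:lower-smooth} holds for $\Psi_N$ as well. Using~\eqref{eq:smooth} to return to $w$, we obtain
$$\frac{\pscal{H_N^V}_{\Psi_N}}N+\pscal X_{\Psi_N}\ge I(X)-C\eps-C\pscal{L_1Q_2^\eps}_{\Psi_N}-\frac{C_{\eps,X}}N .$$
We let $N\to\infty$, using Lemma~\ref{lem:high}, and then $\eps\to0$.
\end{proof}

\subsection{Conclusion: Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

\subsubsection*{\bf Step 1. The energy.}
Proposition~\ref{prop:lower} with $X=0$ and the trial state bound $E^V(N)\le N\eH^V(1)$ prove $(i)$.

\subsubsection*{\bf Step 2. The measure.}
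By the Banach--Alaoglu theorem and a diagonal argument, there is a subsequence such that $\gamma^{(k)}_{N_j}\wto_*\gamma^{(k)}$ for all $k$. We extend these operators by zero to $\gH^{\otimes k}$ and define the linear functional
$$\ell(X)=\lim_{j\to\infty}\pscal X_{\Psi_{N_j}}=\sum_k\Tr\big(X^{(k)}\gamma^{(k)}\big).$$
Fix $X$. For $n\ge1$, Proposition~\ref{prop:lower} applied to $X/n$ gives $I(X/n)\le\eH^V(1)+\ell(X)/n$. Hence there is $u_n\in H^s\cap S\gH$ with
$$\cEH^V(u_n)+\frac{p_X(u_n)}n\le\eH^V(1)+\frac{\ell(X)}n+\frac1{n^2}.$$
As $p_X$ is bounded, $(u_n)$ is a minimizing sequence. As $\cEH^V(u_n)\ge\eH^V(1)$, we also have $p_X(u_n)\le\ell(X)+1/n$. A weak limit point $u$ of $(u_n)$ thus lies in $\cM$ and satisfies $p_X(u)\le\ell(X)$. The same argument applies to $-X$, and therefore
\begin{equation*}
\min_{\cM}p_X\le\ell(X)\le\max_{\cM}p_X .
\end{equation*}

In particular $\ell(X)=0$ if $p_X$ vanishes on $\cM$. So $p_X|_{\cM}\mapsto\ell(X)$ is a well-defined linear functional on a subspace of $C(\cM,\R)$, dominated by the sublinear functional $f\mapsto\max_\cM f$. The Hahn--Banach theorem extends it to a functional $\tilde\ell$ on $C(\cM,\R)$ with $\min f\le\tilde\ell(f)\le\max f$. By the Riesz representation theorem, $\tilde\ell$ is a Borel probability measure $\mu$ on the weakly compact set $\cM$. (The weak and norm topologies of the separable space $\gH$ have the same Borel sets.) Taking $X$ with a single non-zero term, we find
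$$\Tr\big(X^{(k)}\gamma^{(k)}\big)=\int_\cM\pscal{u^{\otimes k},X^{(k)}u^{\otimes k}}\,d\mu(u).$$
These identities determine all the matrix elements of $\gamma^{(k)}$ in a product basis, and so they prove~\eqref{eq:states}. The set $\cM$ is closed and, by Lemma~\ref{lem:Hartree}, contained in $\cM^V$. This is $(ii)$.

\subsubsection*{\bf Step 3. Strong convergence.}
Under~\eqref{eq:binding}, every $u\in\cM^V$ has norm one and is a minimizer for $\eH^V(1)$. Hence $\Tr\gamma^{(k)}=1$. Let $\Pi$ be a finite-rank orthogonal projection on $\gH^k$. For any $\gamma\ge0$ of trace one, the Cauchy--Schwarz inequality gives $\norm{\gamma-\Pi\gamma\Pi}_{\gS^1}\le2(1-\Tr\Pi\gamma)^{1/2}$. Since $\Pi\gamma_{N_j}^{(k)}\Pi\to\Pi\gamma^{(k)}\Pi$ in trace norm,
$$\limsup_{j\to\infty}\norm{\gamma^{(k)}_{N_j}-\gamma^{(k)}}_{\gS^1}\le4\big(1-\Tr\Pi\gamma^{(k)}\big)^{1/2},$$
and the right side tends to zero as $\Pi$ increases to the identity. If the minimizer is unique up to a phase, the limit equals $|u_{\rm H}^{\otimes k}\rangle\langle u_{\rm H}^{\otimes k}|$. The argument can be started from any subsequence, so in that case the whole sequence converges. This proves $(iii)$.\qed

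\section{Two by-products}\label{sec:ext}

\begin{remark}[Other one-particle Hamiltonians]
The decay of $V$ and the special form of $T$ were used only in Lemma~\ref{lem:Hartree}. Item $(i)$, and item $(ii)$ with $\cM$ in place of $\cM^V$, therefore hold for every Hermitian form $T$ on $H^s(\R^d)$ such that $(1-\alpha_-)K-C\le T\le C(1+K)$. An example is $T=K+V$ with $V$ bounded and periodic.
\end{remark}

\begin{remark}[The weak quantum de Finetti theorem]
Let $\gH$ be any separable Hilbert space and take $T=0$ and $w=0$. Inequality~\eqref{eq:lower-smooth} becomes $\pscal X_\Psi\ge\inf_{S\gH}p_X-C_X/N$, and it extends to mixed states by linearity. Step~2 of Section~\ref{sec:conclusion} then represents the weak-$\ast$ limits of the density matrices of an arbitrary sequence of bosonic states by a probability measure on $B\gH$. The existence statement in~\cite[Theorem~2.2]{LNR}, on which the original proof was built, is thus a consequence of the argument.
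\end{remark}

\begin{thebibliography}{99}

\bibitem{AmmNie} Z.~Ammari and F.~Nier, \emph{Mean field limit for bosons and infinite dimensional phase-space analysis}, Ann. Henri Poincar\'e \textbf{9} (2008), 1503--1574.

\bibitem{BenLie} R.~Benguria and E.~H. Lieb, \emph{Proof of the stability of highly negative ions in the absence of the Pauli principle}, Phys. Rev. Lett. \textbf{50} (1983), 1771--1774.

\bibitem{BreLie} H.~Brezis and E.~H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{FSV} M.~Fannes, H.~Spohn and A.~Verbeure, \emph{Equilibrium states for mean field models}, J. Math. Phys. \textbf{21} (1980), 355--358.

\bibitem{GJLLWX} W.~Gay, F.~G. Jeronimo, L.~Liu, I.~Leigh, P.~Wu and H.~Xu, \emph{PureSuperQMA(exp) = BellPureSymQMA(poly) = QMA via dimension-free bosonic argmax}, preprint (2026), arXiv:2609.11854.

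\bibitem{HudMoo} R.~L. Hudson and G.~R. Moody, \emph{Locally normal symmetric states and an analogue of de Finetti's theorem}, Z. Wahrsch. Verw. Gebiete \textbf{33} (1976), 343--351.

\bibitem{JWX} F.~G. Jeronimo, P.~Wu and H.~Xu, \emph{Optimal quantum de Finetti theorems via argmax rounding}, preprint (2026), arXiv:2608.02590.

\bibitem{Lewin11} M.~Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. \textbf{260} (2011), 3535--3595.

\bibitem{Lewin15} M.~Lewin, \emph{Mean-field limit of Bose systems: rigorous results}, Proceedings of the International Congress of Mathematical Physics, Santiago de Chile (2015), arXiv:1510.04407.

\bibitem{LNR} M.~Lewin, P.~T. Nam and N.~Rougerie, \emph{Derivation of Hartree's theory for generic mean-field Bose systems}, Adv. Math. \textbf{254} (2014), 570--621, arXiv:1303.0981.

\bibitem{LieSei} E.~H. Lieb and R.~Seiringer, \emph{Derivation of the Gross--Pitaevskii equation for rotating Bose gases}, Comm. Math. Phys. \textbf{264} (2006), 505--537.

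\bibitem{LieYau} E.~H. Lieb and H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. \textbf{112} (1987), 147--174.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, Part~1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{NRS} P.~T. Nam, N.~Rougerie and R.~Seiringer, \emph{Ground states of large bosonic systems: the Gross--Pitaevskii limit revisited}, Anal. PDE \textbf{9} (2016), 459--485.

\bibitem{Rougerie19} N.~Rougerie, \emph{Non linear Schr\"odinger limit of bosonic ground states, again}, arXiv:1901.09561.

\bibitem{Rougerie20} N.~Rougerie, \emph{Scaling limits of bosonic ground states, from many-body to nonlinear Schr\"odinger}, EMS Surv. Math. Sci. \textbf{7} (2020), 253--408, arXiv:2002.02678.

\bibitem{RagWer} G.~A. Raggio and R.~F. Werner, \emph{Quantum statistical mechanics of general mean field systems}, Helv. Phys. Acta \textbf{62} (1989), 980--1003.

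\bibitem{Stormer} E.~St{\o}rmer, \emph{Symmetric states of infinite tensor products of $C^*$-algebras}, J. Funct. Anal. \textbf{3} (1969), 48--68.

\end{thebibliography}

\end{document}
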